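\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Learning-Rate Phase Transition\\ in Truthful Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two bidders with fixed values who use multiplicative weights in a
repeated deterministic truthful auction. \citet{AGPV}, extending
\citet{KN}, proved a phase transition for this process. The runner-up keeps
underbidding if the ratio of its learning rate to the winner's is bounded, and
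it learns to bid its value if the ratio diverges. Their proof divides time into
epochs, applies a concentration bound in each epoch, and treats the two regimes
by separate arguments. We derive both regimes from a single one-round inequality
for the expected weight of a bid. The proof takes less than a page, uses no
epochs or concentration bounds, gives explicit estimates in every round, and
needs weaker assumptions on the learning rates. We also recover the resulting
revenue gap between second-price auctions and randomized auctions.
\end{abstract}

\section{Introduction}\label{sec:intro}

A truthful auction lets a bidder ignore its competitors, since bidding its value
is optimal whatever they do. For rational bidders with independent values from a
common regular distribution, this convenience costs the seller nothing: a
second-price auction (SPA) with a reserve maximizes revenue \citep{Myerson}.

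When bidding is delegated to learning algorithms, it matters that the truthful
bid is only \emph{weakly} dominant. A bidder who would lose with every bid it
can afford has no reason to prefer one of them. \citet{KN} showed that, for this
reason, the lower of two bidders running the Multiplicative Weights Update (MWU)
in a repeated SPA keeps bidding below its value. \citet{AGPV} extended the result
to general deterministic truthful auctions, and discovered that the outcome is
governed by the ratio of the two learning rates. This theorem is the basis of
their finding that randomized auctions can earn more than SPA with a reserve.

The two bidders' weights are random and influence each other, and the existing
proof controls them with high probability, one epoch at a time. Is such control
needed? We show that it is not. Following one expectation from each round to the
next is enough.

\subsection{Our Results and Techniques}

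\noindent\textbf{The Phase Transition in Deterministic Auctions.}
Let $W$ be the bidder who wins under truthful bidding, let $R$ be the runner-up,
and let $\eta_W,\eta_R$ be their learning rates. Theorem~\ref{thm:main} contains
the main theorem of \citet[Section~3; formally, Theorems~D.3 and~D.4]{AGPV}:
\begin{itemize}
\item The winner abandons the bids that lose to the runner-up's value.
\item If $\eta_R/\eta_W$ is bounded, the runner-up keeps constant probability on
every bid up to its value.
\item If $\eta_R/\eta_W\to\infty$ and the auction is non-degenerate, the
runner-up becomes truthful.
\end{itemize}

\noindent\textbf{One Inequality in Place of Epochs.}
We measure each weight relative to the weight of the truthful bid. This relative
weight never increases, and it is within a constant factor of the probability of
the bid. If the opponent punishes the bid with probability at least $q$, the
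expected relative weight shrinks by a factor $1-\Omega(\eta q)$. The lower bounds
on $q$ that we need hold after \emph{every} history, so the dependence between
the bidders never has to be analyzed. Applying this observation once to each
bidder proves the theorem.

The earlier proof for a bounded ratio compares the runner-up's bids with
independent coins, applies a Chernoff bound in each epoch, takes a union bound
over epochs, and then converts decay of weight ratios into decay of probability
from epoch to epoch. The proof for a diverging ratio needs another Chernoff
argument for the runner-up and a further argument for the winner. All these
steps disappear, as does the hypothesis $\eta\log T\to0$ that paid for the union
bound.

\medskip
\noindent\textbf{Consequences for Revenue.}
Our estimates give an explicit revenue loss for SPA in every round
(Theorem~\ref{thm:revenue}). For completeness, Section~\ref{sec:random} recalls
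how \citet{AGPV} remove this loss by randomizing. Their finite-horizon regret
bounds are separate results, which we do not revisit.

\subsection{Related Work}

The closest works are \citet{KN}, who treat SPA, and \citet{AGPV}. We know of no
proof of the phase transition other than the one in the latter paper. We keep
its outline, which builds on \citet{KN}. In the slow regime one counts the
winner's low bids and applies Markov's inequality, and in the fast regime one
looks at the first $1/\eta_W$ rounds. Our contribution is the way these counts
are estimated.

Comparing the weight of an action with that of an action dominating it is a
classical device for the replicator dynamics and its relatives
\citep{Weibull,MS}. It is known there that a weakly dominated action can survive
only if the actions punishing it die out. \citet{NZ} use such a weight ratio to
show that MWU with a decaying rate avoids empirically dominated actions.
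Exponential decay of the weights of suboptimal actions is also the standard tool
for analyzing MWU under stochastic losses; see, e.g., \citet{MG}. Our
Lemma~\ref{lem:decay} is an elementary estimate of this kind.

Other papers study neighboring models. \citet{Feng} prove convergence to truthful
bidding in SPA when values are redrawn in each round and the learners begin with
an exploration phase. \citet{DGR} study exponential weights with constant rates
and realized actions in general finite games, over an infinite horizon.

\section{Model}\label{sec:model}

We use the model of \citet{AGPV}. Let $B=\{0,1/\Delta,\dots,1\}$ and
$K=|B|=\Delta+1$. The same single-item auction is run for $T$ rounds between two
bidders. Bidder $i$ has a fixed value $v_i\in B$ and does not overbid, so its
bids lie in $B_i=B\cap[0,v_i]$. If it bids $b$ and its opponent bids $a$, it
receives the item with probability $x_i(b,a)$, pays $p_i(b,a)$, and has utility
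$u_i(b,a)=v_ix_i(b,a)-p_i(b,a)$. The auction is truthful and individually
rational for all values in $B$. As in \citet[Appendix~D]{AGPV}, payments are
non-negative. The auction is \emph{deterministic} if every $x_i(b,a)$ is $0$ or
$1$.

\medskip
\noindent\textbf{Losses.}
The \emph{loss} of $b\in B_i$ against $a$ is
$\ell_i(b,a)=u_i(v_i,a)-u_i(b,a)$. We need two standard facts:
\begin{itemize}
\item[(F1)] $x_i(b,a)$ is non-decreasing in $b$, and $\ell_i(b,a)$ is
non-increasing in $b\in B_i$.
\item[(F2)] $0\le\ell_i(b,a)\le u_i(v_i,a)\le1$, and $u_i(b,a)=0$ whenever
$x_i(b,a)=0$.
\end{itemize}
To check them, fix $a$ and $b<b'$, and let $d=x_i(b',a)-x_i(b,a)$. Truthfulness
at the values $b$ and $b'$ says $bd\le p_i(b',a)-p_i(b,a)\le b'd$. So $d\ge0$,
and $u_i(b',a)-u_i(b,a)\ge(v_i-b')d\ge0$ if $b'\le v_i$. This is (F1). Fact (F2)
follows from (F1) and $0\le p_i(b,a)\le b\,x_i(b,a)$.

\medskip
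\noindent\textbf{Learning.}
Bidder $i$ runs full-feedback MWU from the uniform distribution, with a rate
$\eta_i\in(0,1]$ that may depend on $T$. Given the history, the two bids $b_i^t$
of round $t$ are drawn independently from distributions $m_i^t$ on $B_i$, where
$m_i^t(b)$ is proportional to $\exp(\eta_i\sum_{s<t}u_i(b,b_{-i}^s))$. Dividing
by the weight of the truthful bid, we see that $m_i^t(b)$ is proportional to
\[
 w_i^t(b)=\exp\Big(-\eta_i\sum_{s<t}\ell_i(b,b_{-i}^s)\Big).
\]
These weights are at most $1$, and $w_i^t(v_i)=1$. Their sum thus lies in
$[1,K]$, and after every history
\begin{equation}\label{eq:sandwich}
 w_i^t(b)/K\;\le\;m_i^t(b)\;\le\;w_i^t(b).
\end{equation}
Asymptotic statements concern the last iterates $m_i^T$ as $T\to\infty$. Proofs
are collected in the appendices; Appendix~\ref{app:det} contains the whole proof
of the main theorem.

\section{Deterministic Truthful Auctions}\label{sec:det}

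Fix a deterministic auction in which $W$ wins under truthful bidding, at price
$\hat p$. Let $\theta$ be the smallest bid with which $W$ wins against $v_R$.
Since all winning bids against $v_R$ pay the same price, individual rationality
gives $\hat p\le\theta\le v_W$. Put
\[
 c=v_W-\hat p,\qquad
 g=\max_{a\in B_W}\ell_R(v_R-1/\Delta,\,a),\qquad
 \lambda=\eta_R/\eta_W .
\]
Thus $c$ is the winner's truthful utility, and $g>0$ means that some bid of $W$
makes underbidding strictly worse for $R$. (If $v_R=0$, then $R$ is always
truthful and we set $g=0$.)

All three parts of the theorem rest on the following lemma.

\begin{lemma}[Decay of a Punished Bid]\label{lem:decay}
Let $b\in B_i$ and $a\in B_{-i}$ satisfy $\ell_i(b,a)\ge\gamma\ge0$. Let
$q_1,q_2,\ldots\ge0$ be numbers such that $m_{-i}^s(a)\ge q_s$ for every round
$s$ and every history. Then
\[
 \E\,m_i^t(b)\;\le\;\prod_{s<t}\Big(1-\frac{\eta_i\gamma q_s}{2}\Big).
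\]
\end{lemma}

The runner-up always bids $v_R$ with probability at least $1/K$, which punishes
every bid of $W$ below $\theta$. So $W$ makes only $O(1/\eta_W)$ such bids in
expectation, and these are the only rounds in which $R$ learns anything. In the
other direction, $W$ plays each of its bids with constant probability during the
first $1/\eta_W$ rounds. This punishes the underbids of $R$, and a fast runner-up
needs no more time than that.

\begin{theorem}[Phase Transition]\label{thm:main}
Consider a deterministic truthful auction with $c>0$, in which both bidders use
MWU. The displayed bounds below hold for all $T$ and all $t\le T$. The limits
assume that $\eta_WT\to\infty$.
\begin{itemize}
\item[(a)] \emph{Winner.} For every bid $b<\theta$,
\[
 \E\,m_W^t(b)\le\Big(1-\frac{c\,\eta_W}{2K}\Big)^{t-1}.
\]
Hence, whatever $\lambda$ is, the mass of $m_W^T$ on
$[\theta,v_W]\subseteq[\hat p,v_W]$ tends to $1$ in probability.

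\item[(b)] \emph{Slow runner-up.} For every $\eps\in(0,1)$, with probability at
least $1-\eps$ we have, simultaneously for all $t$,
\[
 \frac1K\exp\Big(-\frac{2K^2\lambda}{c\,\eps}\Big)
 \le m_R^t(0)\le m_R^t(1/\Delta)\le\dots\le m_R^t(v_R).
\]
Hence, if $\lambda$ is bounded, then with probability at least $1-\eps$ every bid
of $R$ keeps a positive mass that is bounded below independently of $T$.

\item[(c)] \emph{Fast runner-up.} For every bid $b<v_R$,
\[
 \E\,m_R^t(b)\le
 \exp\Big(-\frac{g\,\eta_R}{6K}\min\Big\{t-1,\frac1{\eta_W}\Big\}\Big).
\]
Hence, if $g>0$ and $\lambda\to\infty$, then $m_R^T(v_R)\to1$ in probability.
\end{itemize}
\end{theorem}

Parts (a) and (b), with $\eps=1/200$, give Theorem~D.3 of \citet{AGPV}, whose
success probability is $0.99$. Parts (a) and (c) give their Theorem~D.4, because
their non-degeneracy condition implies $c>0$ and $g>0$. They assume
$\eta_iT\to\infty$ and $\eta_i\log T\to0$ for both bidders, which implies our
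assumptions for large $T$.

As in their proofs, convergence is expressed here by bounds on the last iterate.
Appendix~\ref{app:ext} goes further. It shows that under the hypotheses of their
Theorem~D.3 both last iterates have actual limits. It also shows that for
$\lambda\to\infty$ the winner's last iterate need not have one, so (a) is the
right form of the claim in that regime.

\begin{remark}[Random Tie-Breaking]\label{rem:ties}
The proof of (a) and (b) uses only two properties of $\theta$ and $c$: against
$v_R$, bids of $W$ that are at least $\theta$ win with certainty, and lower bids
have loss at least $c$. So (a) and (b) also hold for SPA with reserve $r$ and
ties broken by a fair coin. For $v_W>v_R\ge r$, take $\theta=v_R+1/\Delta$ and
$c=(v_W-v_R)/2$.
\end{remark}

We next recover the revenue loss of \citet[Theorem~3.1]{AGPV}.\footnote{That
theorem is worded for mean-based learners, but its proof invokes their
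Theorem~D.3 and so concerns MWU. Some restriction is necessary, since always
bidding one's value is a mean-based no-regret algorithm.} The idea is that with
constant probability the slower learner is the runner-up, and then part (b)
applies.

\begin{theorem}[Revenue Loss of SPA]\label{thm:revenue}
Let $v_1,v_2$ be independent and uniform on $B$, and let the MWU rates be fixed
before the values are drawn. Let $\Rev_r$ be the revenue of SPA with reserve
$0\le r<1-1/\Delta$, with ties broken by a fixed rule or a fair coin. Then for
all $T$ and all $t\le T$,
\[
 \E\,\Rev_r(b_1^t,b_2^t)\;\le\;\E\,\Rev_r(v_1,v_2)
 -\Big(1-\frac1\Delta-r\Big)\frac{e^{-8K^3}}{2K^3}.
\]
\end{theorem}

\section{The Value of Randomized Auctions}\label{sec:random}

The seller can avoid this loss by punishing every untruthful bid a little in
every round. The construction and argument in this section are those of
\citet[Theorem~4.4 and Corollary~4.5]{AGPV}, specialized to their staircase
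auction. We include them to complete the revenue comparison.

A learner is \emph{$\delta$-mean-based} \citep{BMSW} if it gives probability at
most $\delta$ to any bid whose cumulative utility trails that of another bid by
more than $\delta T$. MWU gives such a bid probability at most
$e^{-\eta\delta T}$. It is therefore $\delta$-mean-based for
$\delta=(\eta T)^{-1/2}$, since $e^{-1/\delta}\le\delta$.

\begin{theorem}[\citealp{AGPV}]\label{thm:random}
Let $A$ be a truthful auction for $n$ bidders who use $\delta$-mean-based
learners, where $0<\delta=o(1)$. For large $T$ there is a truthful auction $A'$
whose allocations and payments are within $o(1)$ of those of $A$ at every bid
profile, and in which all bids of round $T$ are truthful with probability
$1-o(1)$. In that round, $A'$ earns in expectation at least the truthful revenue
of $A$ minus $o(1)$.
\end{theorem}

Taking $A$ to be Myerson's auction recovers the optimal revenue with rational
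bidders, up to $o(1)$. Taking $A$ to be the SPA of Theorem~\ref{thm:revenue},
with $\eta_iT\to\infty$ for both bidders, gives a randomized auction that earns
strictly more than $A$ in round $T$ for all large $T$.

\section{Conclusion}

The phase transition comes from the fact that the runner-up has on the order of
$1/\eta_W$ rounds in which to learn. Both the upper and the lower estimate follow
from one inequality, because truthfulness and the boundedness of losses give
lower bounds on bid probabilities that hold after every history. It would be
interesting to find a comparably short argument for bandit feedback, where the
estimated weight of the truthful bid need not be the largest.

\begin{thebibliography}{99}

\bibitem[Aggarwal et~al.(2024)]{AGPV}
G.~Aggarwal, A.~Gupta, A.~Perlroth, and G.~Velegkas.
Randomized truthful auctions with learning agents.
In \emph{NeurIPS}, 2024. arXiv:2411.09517.

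\bibitem[Bena\"im(1999)]{Benaim}
M.~Bena\"im.
Dynamics of stochastic approximation algorithms.
In \emph{S\'eminaire de Probabilit\'es XXXIII}. Springer, 1999.

\bibitem[Braverman et~al.(2018)]{BMSW}
M.~Braverman, J.~Mao, J.~Schneider, and S.~M. Weinberg.
Selling to a no-regret buyer.
In \emph{EC}, 2018.

\bibitem[D'Andrea et~al.(2024)]{DGR}
M.~D'Andrea, F.~Gensbittel, and J.~Renault.
Games played by exponential weights algorithms.
arXiv:2407.06676, 2024.

\bibitem[Feng et~al.(2021)]{Feng}
Z.~Feng, G.~Guruganesh, C.~Liaw, A.~Mehta, and A.~Sethi.
Convergence analysis of no-regret bidding algorithms in repeated auctions.
In \emph{AAAI}, 2021. arXiv:2009.06136.

\bibitem[Kolumbus and Nisan(2022)]{KN}
Y.~Kolumbus and N.~Nisan.
Auctions between regret-minimizing agents.
In \emph{Proceedings of the ACM Web Conference}, 2022. arXiv:2110.11855.

\bibitem[Mertikopoulos and Sandholm(2016)]{MS}
P.~Mertikopoulos and W.~H. Sandholm.
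Learning in games via reinforcement and regularization.
\emph{Mathematics of Operations Research}, 41(4), 2016. arXiv:1407.6267.

\bibitem[Mourtada and Ga\"iffas(2019)]{MG}
J.~Mourtada and S.~Ga\"iffas.
On the optimality of the Hedge algorithm in the stochastic regime.
\emph{Journal of Machine Learning Research}, 20, 2019.

\bibitem[Myerson(1981)]{Myerson}
R.~B. Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem[Nisan and Zerah(2026)]{NZ}
N.~Nisan and E.~Zerah.
Domination-avoiding learning agents cannot collude.
arXiv:2606.01275, 2026.

\bibitem[Weibull(1995)]{Weibull}
J.~W. Weibull.
\emph{Evolutionary Game Theory}. MIT Press, 1995.

\end{thebibliography}

\appendix

\section{Omitted Details from Section~\ref{sec:det}}\label{app:det}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
The weight of $b$ never increases. Given the history before round $s$, the
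opponent bids $a$ with probability at least $q_s$. In that case the weight is
multiplied by at most $e^{-\eta_i\gamma}\le1-\eta_i\gamma/2$, where we used
$\eta_i\gamma\le1$. Therefore
\[
 \E\,w_i^{s+1}(b)\le(1-\eta_i\gamma q_s/2)\;\E\,w_i^s(b).
\]
Iterate from $w_i^1(b)=1$ and apply \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) A bid $b<\theta$ loses against $v_R$, so $\ell_W(b,v_R)=c$ by (F2). By
\eqref{eq:sandwich}, $m_R^s(v_R)\ge1/K$ always. Apply Lemma~\ref{lem:decay} with
$a=v_R$, $\gamma=c$ and $q_s=1/K$.

\smallskip
(b) By (F1), $m_R^t(b)$ is non-decreasing in $b$. Let $N$ be the number of rounds
in which $W$ bids below $\theta$. Summing (a) over the at most $K$ such bids and
over all rounds gives
\[
 \E\,N\le K\sum_{t\ge1}\Big(1-\frac{c\,\eta_W}{2K}\Big)^{t-1}
 =\frac{2K^2}{c\,\eta_W}.
\]
In every other round the bid of $W$ wins against $v_R$, by (F1). Truthful bidding
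would then give $R$ utility $0$, so all losses of $R$ vanish, by (F2). Since
losses are at most $1$, \eqref{eq:sandwich} gives $m_R^t(0)\ge e^{-\eta_RN}/K$
for all $t$. By Markov's inequality, $\eta_RN\le2K^2\lambda/(c\eps)$ with
probability at least $1-\eps$.

\smallskip
(c) Let $a\in B_W$ attain the maximum defining $g$. By (F1),
$\ell_R(b,a)\ge g$ for every $b<v_R$. Since losses are at most $1$,
\eqref{eq:sandwich} gives
\[
 m_W^s(a)\ge e^{-\eta_W(s-1)}/K\ge1/(3K)\qquad\text{whenever } s-1\le1/\eta_W .
\]
Apply Lemma~\ref{lem:decay} with $\gamma=g$, taking $q_s=1/(3K)$ in these rounds
and $q_s=0$ afterwards. At least $\min\{t-1,1/\eta_W\}$ of these rounds precede
round $t$, and each contributes a factor of at most $e^{-g\eta_R/(6K)}$.

\smallskip
Finally, let $t=T$ and $\eta_WT\to\infty$. The bound in (a) tends to $0$, and the
bound in (c) equals $e^{-g\lambda/(6K)}$ for large $T$. The stated limits follow,
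since there are at most $K$ bids and convergence in mean implies convergence in
probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:revenue}]
The revenue is non-decreasing in both bids and nobody overbids, so
$\Rev_r(b_1^t,b_2^t)\le\Rev_r(v_1,v_2)$ always. Name the bidders so that
$\eta_R\le\eta_W$. With probability $1/K^2$ we have $v_W=1$ and $v_R=1-1/\Delta$.
Given these values, Theorem~\ref{thm:main}(b) applies with $\lambda\le1$ and
$c\ge1/(2K)$, using Remark~\ref{rem:ties} if ties are random. Taking $\eps=1/2$
shows that $R$ bids $0$ in round $t$ with probability at least $e^{-8K^3}/(2K)$.
The revenue is then at most $r$, while the truthful revenue is $1-1/\Delta$.
\end{proof}

\section{Omitted Details from Section~\ref{sec:random}}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $q=6n\Delta^2\delta=o(1)$. With probability $1-q$, the auction $A'$ runs $A$.
Otherwise it picks a bidder $i$ uniformly at random and, with probability $b_i$,
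sells it the item at price $b_i/2$. Allocations and payments lie in $[0,1]$, so
they change by at most $q$.

In the second branch, a bid $b$ has expected utility $(v_ib-b^2/2)/n$ and hence
loss $(v_i-b)^2/(2n)$. So $A'$ is truthful, and in $A'$ every bid $b\ne v_i$ has
loss at least $q/(2n\Delta^2)=3\delta$ in every round. Before round $T\ge2$ such
a bid trails $v_i$ by at least $3\delta(T-1)>\delta T$, so it is played with
probability at most $\delta$. Thus, with probability at least $1-q-n\Delta\delta$,
round $T$ runs $A$ on truthful bids. Since revenues lie in $[0,1]$, the revenue
claim follows.
\end{proof}

\section{Extensions}\label{app:ext}

This appendix asks when the last iterates have limits. The question is not
treated in the proofs of \citet{AGPV}, and nothing above depends on the answer.

\paragraph{Limits for a slow runner-up.}
We combine Theorem~\ref{thm:main}(a) with the standard comparison between a
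small-step process and its mean differential equation \citep{Benaim}. Let
\[
 S=\{b\in B_W:\ \ell_W(b,a)=0\text{ for all }a\in B_R\}.
\]
If $c>0$, then $v_W\in S\subseteq[\theta,v_W]$.

\begin{proposition}\label{prop:limit}
In the setting of Theorem~\ref{thm:main}, suppose that $\eta_W\to0$,
$\eta_WT\to\infty$ and $\lambda\to\lambda_*<\infty$. Then, in probability,
$m_W^T$ converges to the uniform distribution on $S$, and $m_R^T$ converges to a
non-random distribution $\mu$ with
$0<\mu(0)\le\mu(1/\Delta)\le\dots\le\mu(v_R)$.
\end{proposition}

\begin{proof}
Write $\eta=\eta_W$ and $y_i^t(b)=-\log w_i^t(b)$. Then $m_i^t=\sigma(y_i^t)$,
where $\sigma(y)(a)=e^{-y(a)}/\sum_{a'}e^{-y(a')}$. For $y=(y_W,y_R)$ define
\[
 F_\lambda(y)_W(b)=\sum_a\ell_W(b,a)\,\sigma(y_R)(a),\qquad
 F_\lambda(y)_R(b)=\lambda\sum_a\ell_R(b,a)\,\sigma(y_W)(a).
\]
We have $y^{t+1}=y^t+\eta F_\lambda(y^t)+\eta\xi^t$, where the $\xi^t$ are
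uniformly bounded martingale differences. In the maximum norm, $F_{\lambda_*}$ is
bounded and $L$-Lipschitz for some $L$, and
$\|F_\lambda-F_{\lambda_*}\|\le|\lambda-\lambda_*|$. Let $z$ solve
$z'=F_{\lambda_*}(z)$ with $z(0)=0$.

Fix $\tau>0$ and put $k=\lfloor\tau/\eta\rfloor$, so that $k<T$ for large $T$.
Let $e_t=\E\|y^t-z(\eta(t-1))\|$. Subtracting the integral equation for $z$ from
the summed recursion for $y$ gives, for $t\le k+1$,
\[
 e_t\le L\eta\sum_{s<t}e_s+O\big(|\lambda-\lambda_*|+\eta^2k+\eta\sqrt k\,\big).
\]
The three error terms come from the change of $\lambda$, the discretization of
the integral, and the second moment of $\sum_s\xi^s$. All three tend to $0$. By
the discrete Gronwall inequality, $y^{k+1}\to z(\tau)$ in mean.

The vector $y_R$ changes only when $W$ bids below $\theta$, and then by at most
$\eta_R$. Summing Theorem~\ref{thm:main}(a) over $t>k$ gives
$\E\|y_R^T-y_R^{k+1}\|\le(2K^2\lambda/c)(1-c\eta/(2K))^k$. Hence
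\[
 \limsup_{T\to\infty}\E\|y_R^T-z_R(\tau)\|
 \le\frac{2K^2\lambda_*}{c}\,e^{-c\tau/(2K)} .
\]
By the triangle inequality, $z_R(\tau)$ is Cauchy as $\tau\to\infty$. It has a
finite limit $z_*$, and $y_R^T\to z_*$ in mean. So $m_R^T\to\mu:=\sigma(z_*)$ in
probability. This limit has full support, and it is non-decreasing because every
$m_R^T$ is.

Since $z_R$ is bounded, all entries of $\sigma(z_R(\tau))$ are bounded away from
$0$. For $b\notin S$ this forces $z_W(\tau)(b)\to\infty$ as $\tau\to\infty$.
Since $y_W^T(b)\ge y_W^{k+1}(b)$ and $\tau$ is arbitrary, $w_W^T(b)\to0$ in
probability. For $b\in S$ we have $w_W^T(b)=1$ always.
\end{proof}

\paragraph{The winner's distribution for a fast runner-up.}
When $\lambda\to\infty$, the distribution of the winner's mass within
$[\theta,v_W]$ can depend on how fast $\lambda$ grows.

\begin{example}
Let $\Delta=2$, $v_W=1$ and $v_R=1/2$. Bidder $W$ wins, at price $1/2$, if
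$b_W=1$, or if $b_W=1/2$ and $b_R\ge1/2$. Bidder $R$ wins, at price $0$, if
$b_W=0$ and $b_R\ge1/2$. This auction is truthful, with $c=g=\theta=1/2$ and
$S=\{1\}$. It is non-degenerate in the sense of \citet{AGPV}, since each bidder
strictly prefers its value to the next lower bid when the other bids $0$. We have
$w_W^T(1/2)=e^{-\eta_WM/2}$, where $M$ counts the zero bids of $R$ before round
$T$. Set $\eta_W=T^{-1/2}$.

If $\eta_R=T^{-1/4}$, summing Theorem~\ref{thm:main}(c) over $t$ gives
$\E M=O(T^{1/4})+Te^{-\Omega(T^{1/4})}$. So $w_W^T(1/2)\to1$ in probability, and
by part (a), $m_W^T$ tends to the uniform distribution on $\{1/2,1\}$. For each
constant $\lambda$, on the other hand, Proposition~\ref{prop:limit} gives
$m_W^T(1)\to1$ in probability. By a diagonal argument, this remains true for some
sequence $\lambda\to\infty$ with $\lambda\le\log T$. Now use the first choice of
$\eta_R$ for even $T$ and the second for odd $T$. Then $\lambda\to\infty$, and
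both rates satisfy $\eta_iT\to\infty$ and $\eta_i\log T\to0$, but $m_W^T$ has no
limit.
\end{example}

\end{document}
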